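\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantitative capillarity inequalities via marginals]{Quantitative isoperimetric inequalities for capillarity problems via one-dimensional marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp quantitative isoperimetric inequality for the capillarity functional in a half-space, due to Pascale--Pozzetta and to Kreutz--Schmidt. The same argument estimates the asymmetry of the wetted region with the optimal exponent.

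A competitor is compared with the optimal bubble through the monotone rearrangements of its $n$ coordinate marginals. Besides basic facts on sets of finite perimeter, only the classical Wulff inequality is used. No earlier stability theorem, symmetrization, regularity theory or compactness argument is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isoperimetric inequality in $\R^n$, $n\ge2$, states that
\begin{equation}\label{eq:classical}
P(E)\ge n\omega_n^{\frac1n}|E|^{\frac{n-1}{n}}
\end{equation}
for every set $E$ of finite measure, where $P$ is the perimeter and $\omega_n$ is the volume of the unit ball. A quantitative version tells how close to a ball a set must be if it almost attains equality. After \cite{Fug89,Hal92}, Fusco, Maggi and Pratelli \cite{FMP08} proved by symmetrization that the relative gap in \eqref{eq:classical} controls the square of the normalized $L^1$-distance from the nearest ball. Other proofs use optimal transport \cite{FMP10}, a selection principle \cite{CL12}, or calibrations \cite{HL26}. The result of \cite{FMP10} covers anisotropic perimeters, and a stronger form that controls the normal to the boundary was found in \cite{FJ14}.

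\medskip

This paper concerns the same question for a drop resting on a hyperplane. Given $\lambda\in(-1,1)$, the capillarity energy of a measurable set $E\subset\{x_n>0\}$ of finite measure is
\[
P_\lambda(E):=P(E,\{x_n>0\})-\lambda\,\hh^{n-1}(\partial^*E\cap\{x_n=0\}).
\]
It is understood to be $+\infty$ when the first term is infinite. Otherwise $E$ has finite perimeter in $\R^n$, by the trace theorem in $BV$. The minimizers with volume $v>0$ are the bubbles
\[
B^\lambda(v,x):=x+\Big(\frac{v}{|B^\lambda|}\Big)^{\frac1n}(B^\lambda-\lambda e_n),\qquad B^\lambda:=\{y\in\R^n:|y|<1,\ y_n>\lambda\},
\]
with $x\in\{x_n=0\}$. See \cite{Fin86} and \cite[Chapter 19]{Mag12} for the classical theory. If $|E|=v$, the Fraenkel asymmetry and the deficit of $E$ are
\[
\alpha_\lambda(E):=\inf_{x\in\{x_n=0\}}\frac{|E\Delta B^\lambda(v,x)|}{v},\qquad
D_\lambda(E):=\frac{P_\lambda(E)-P_\lambda(B^\lambda(v,0))}{P_\lambda(B^\lambda(v,0))}.
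\]
Our main purpose is to give a short proof of the following result of Pascale and Pozzetta \cite[Theorem 1.1]{PP24}, obtained independently by Kreutz and Schmidt \cite{KS24}.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\lambda\in(-1,1)$ there is $C=C(n,\lambda)$ such that
\[
\alpha_\lambda(E)^2\le C\,D_\lambda(E)
\]
for all measurable sets $E\subset\{x_n>0\}$ with $0<|E|<\infty$.
\end{theorem}

The paper \cite{PP24} also studies the asymmetry of the wetted region, namely
\[
\beta_\lambda(E):=\inf_{x\in\{x_n=0\}}\frac{\hh^{n-1}\big((\partial^*E\,\Delta\,\partial^*B^\lambda(|E|,x))\cap\{x_n=0\}\big)}{\hh^{n-1}\big(\partial^*B^\lambda(|E|,x)\cap\{x_n=0\}\big)},
\]
and bounds it by a multiple of $\max\{D_\lambda(E),D_\lambda(E)^{1/(2n)}\}$. With a few more lines, our argument replaces $1/(2n)$ by the optimal exponent.

\begin{theorem}\label{thm:wet}
For every $n\ge2$ and $\lambda\in(-1,1)$ there is $C=C(n,\lambda)$ such that
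\[
\beta_\lambda(E)\le C\max\big\{D_\lambda(E),D_\lambda(E)^{\frac12}\big\}
\]
for all sets of finite perimeter $E\subset\{x_n>0\}$ with $0<|E|<\infty$.
\end{theorem}

\medskip
\noindent\textbf{Strategy of the proof and comments.}
We know of two earlier proofs of Theorem \ref{thm:main}. The one in \cite{PP24} combines symmetrization, a quantitative ABP method, and a selection principle based on regularity theory. The one in \cite{KS24}, which also treats anisotropic energies, applies the quantitative Wulff inequality of \cite{FMP10} and then corrects the vertical position of the comparison set. That deduction is brief, but the stability itself comes from \cite{FMP10}. There it requires the Brenier map with its $BV$ calculus, and a surgery that replaces the competitor by a subset satisfying a trace inequality.

We prove the stability directly, using only functions of one variable. Place the supporting hyperplane at height $\lambda$, let $|E|=|B^\lambda|$, and let $\delta$ be the energy gap. For each $i$, let $T_i$ be the monotone map that sends the $i$-th marginal of $E$ to that of $B^\lambda$. There are three steps.
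\begin{enumerate}
\item The Wulff inequality on the slices $E\cap\{x_i=t\}$ gives the isoperimetric inequality for $P_\lambda$ with two remainders. They say that $T_i'$ is close to $1$ in $E$, and that $T_i(x_i)$ is close to the component $\nu_i$ of the normal on the free boundary (Proposition \ref{prop:remainder}).
\item Cutting $E$ along $\{x_i=t\}$ shows that the volume and area beyond the cut are controlled by the area of the cut plus $\delta$ (Lemma \ref{lem:cut}). Hence we can integrate $T_i'\approx1$ to $T_i(x_i)\approx x_i$. Together with the first step, this gives $\nu(x)\approx x$ on the free boundary (Proposition \ref{prop:normal}).
\item Each theorem follows by applying the divergence theorem to an explicit vector field.
\end{enumerate}
All constants are computable, and the center of the comparison bubble is explicit: its horizontal coordinates are medians of the marginals of $E$.

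Several ingredients have well-known sources. Matching slices by a monotone map is the idea of the Kneser--S\"uss proof of the Brunn--Minkowski inequality \cite{KS32}. The map $T_i$ is the first component of a Knothe map \cite{Kno57}, as used in Gromov's proof of \eqref{eq:classical} in \cite[Appendix]{MS86}. The error terms in Gromov's proof were exploited in \cite{Mag08} for axially symmetric sets and in \cite{FMP10} in general. Applying the isoperimetric inequality to both sides of a cut is taken from \cite[Lemma 5.1]{FMP08} and \cite{FMP10}, and horizontal cuts are treated similarly in \cite{PP24,KS24}. The last step is in the spirit of \cite{FJ14,HL26}. Our contribution lies in two observations. The boundary remainder identifies one component of the normal, so the $n$ marginals suffice and no map from $E$ onto $B^\lambda$ is needed. Moreover, an additive error $\delta$ in the cut estimate is harmless for bounded functions, so $E$ never has to be modified.

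\medskip
\noindent\textbf{Organization.}
Section \ref{sec:prelim} lists the classical facts that we use and fixes a normalization. Section \ref{sec:isop} proves the isoperimetric inequality with remainders. Theorem \ref{thm:main} is proved in Section \ref{sec:first}, and Theorem \ref{thm:wet} in Section \ref{sec:second}.

\section{Preliminaries}\label{sec:prelim}

\begin{center}
\emph{The dimension $n\ge2$ and the parameter $\lambda\in(-1,1)$ are fixed throughout.}
\end{center}

\medskip
\noindent\textbf{List of symbols.}
\begin{itemize}
\item $B_r$ is the open ball of radius $r$ centered at the origin, and $K:=B^\lambda$.
\item $q:=\frac{n-1}{n}$ and $\kappa:=n|K|^{1/n}$.
\item $C$ is a positive constant that depends only on $n,\lambda$ and may vary between occurrences.
\item Once a direction $i\in\{1,\dots,n\}$ is fixed, $\hat x\in\R^{n-1}$ is obtained from $x\in\R^n$ by deleting the $i$-th coordinate, $E_t:=\{\hat x:x\in E,\ x_i=t\}$, and $v_E(t):=\hh^{n-1}(E_t)$.
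\end{itemize}

\subsection{Sets of finite perimeter}
Let $E,F\subset\R^n$ have finite measure and finite perimeter. We write $\partial^*E$ for the reduced boundary and $\nu^E$ for the outer normal. Identities between boundaries hold up to $\hh^{n-1}$-null sets. The following standard facts can be found in \cite{Mag12}.

\smallskip
\noindent\emph{Divergence theorem.} For every bounded Lipschitz vector field $X$,
\[
\int_E\dive X\de x=\int_{\partial^*E}\langle X,\nu^E\rangle\de\hh^{n-1}.
\]
This follows from the case $X\in C^1_c$ by cutting off and mollifying. In particular $\int_{\partial^*E}\nu^E\de\hh^{n-1}=0$.

\smallskip
\noindent\emph{Set operations} \cite[Chapter 16]{Mag12}. For a.e.\ $t$, the set $E\cap\{x_i>t\}$ has finite perimeter. Its reduced boundary consists of $\partial^*E\cap\{x_i>t\}$, with normal $\nu^E$, and of $E\cap\{x_i=t\}$, with normal $-e_i$. The symmetric statement holds for $E\cap\{x_i<t\}$. Since the normal has integral zero,
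\begin{equation}\label{eq:flux}
v_E(t)=\int_{\partial^*E\cap\{x_i>t\}}\nu^E_i\de\hh^{n-1}\qquad\text{for a.e.\ }t.
\end{equation}
In Section \ref{sec:second} we also use that $\partial^*(E\Delta F)=\partial^*E\,\Delta\,\partial^*F$, with normal $\pm\nu^E$ on the part in $\partial^*E$ and $\pm\nu^F$ on the part in $\partial^*F$.

\smallskip
\noindent\emph{Slicing} \cite[Theorems 18.8 and 18.11]{Mag12}. For a.e.\ $t$, the slice $E_t$ has finite perimeter in $\R^{n-1}$. If $\psi(t,z)$ is Borel on $\R\times\R^{n-1}$, positively $1$-homogeneous in $z$, and bounded for $|z|\le1$, then
\begin{equation}\label{eq:slicing}
\int_{\partial^*E}\psi(x_i,\hat\nu^E)\de\hh^{n-1}=\int_\R\int_{\partial^*E_t}\psi(t,\nu^{E_t})\de\hh^{n-2}\de t.
\end{equation}

\smallskip
\noindent\emph{Wulff inequality} \cite[Chapter 20]{Mag12}. Let $L\subset\R^d$ be a compact convex set with nonempty interior, and let $h_L(z):=\max_{y\in L}\langle y,z\rangle$. If $G\subset\R^d$ has finite perimeter and $0<|G|<\infty$, then
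\begin{equation}\label{eq:wulff}
\int_{\partial^*G}h_L(\nu^G)\de\hh^{d-1}\ge d\,|L|^{\frac1d}|G|^{\frac{d-1}{d}}.
\end{equation}
The origin need not belong to $L$, because translating $L$ does not change the left-hand side. For $d=1$ the inequality reduces to $h_L(1)+h_L(-1)=|L|$, and for $d=n$, $L=\overline{B_1}$ it is \eqref{eq:classical}.

\subsection{The capillarity functional}\label{sec:normal}
From now on we translate everything by $\lambda e_n$, so that the supporting hyperplane is $\{x_n=\lambda\}$ and $K$ itself is an optimal bubble. A set $F\subset\{x_n>\lambda\}$ of finite measure and finite perimeter is called \emph{admissible}. Its free boundary, wetted region and energy are
\[
\Sigma_F:=\partial^*F\cap\{x_n>\lambda\},\quad W_F:=\partial^*F\cap\{x_n=\lambda\},\quad P_\lambda(F)=\hh^{n-1}(\Sigma_F)-\lambda\hh^{n-1}(W_F).
\]
On $W_F$ we have $\nu^F=-e_n$. Thus $\hh^{n-1}(W_F)=\int_{\Sigma_F}\nu^F_n\de\hh^{n-1}\le\hh^{n-1}(\Sigma_F)$, and
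\begin{equation}\label{eq:coercive}
(1-|\lambda|)\,\hh^{n-1}(\Sigma_F)\le P_\lambda(F).
\end{equation}
The divergence theorem for $X(x)=x$ gives $P_\lambda(K)=n|K|=\kappa|K|^q$.

We call an admissible set $E$ \emph{normalized} if $|E|=|K|$ and each hyperplane $\{x_i=0\}$, $i<n$, divides $E$ into two parts of equal measure. The quantities $\alpha_\lambda$, $\beta_\lambda$, $D_\lambda$ are invariant under horizontal translations and under dilations centered on the supporting hyperplane. Hence it suffices to prove both theorems for normalized sets. For such a set we write
\[
\Sigma:=\Sigma_E,\qquad\nu:=\nu^E,\qquad\delta:=P_\lambda(E)-n|K|=n|K|\,D_\lambda(E).
\]

\section{Isoperimetric inequality for \texorpdfstring{$P_\lambda$}{the capillarity functional} via marginals}\label{sec:isop}

Let $E$ be normalized and fix $i\in\{1,\dots,n\}$. The projection of $K$ on the $i$-th axis is an open interval $J\subset(-1,1)$, on which $v_K$ is positive and continuous. Define $T=T_i:\R\to\overline J$ by
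\[
|K\cap\{y_i<T(t)\}|=|E\cap\{x_i<t\}|.
\]
Then $T$ is continuous and nondecreasing. The function $s\mapsto|K\cap\{y_i<s\}|$ is a $C^1$ diffeomorphism of $J$ onto $(0,|K|)$. Therefore $T$ is locally absolutely continuous on the open interval $T^{-1}(J)$, where $v_K(T)\,T'=v_E$ a.e. On either side of this interval $T$ is constant and $v_E=0$ a.e. Being monotone, continuous and bounded, $T$ is thus absolutely continuous on $\R$, and
\begin{equation}\label{eq:T}
T(t)\in J\quad\text{and}\quad T'(t)=\frac{v_E(t)}{v_K(T(t))}>0\qquad\text{for a.e.\ $t$ such that $v_E(t)>0$}.
\end{equation}
For $r>0$, let
\[
\Phi(r):=r+(n-1)\,r^{-\frac1{n-1}}-n.
\]
This function is convex, $\Phi(1)=\Phi'(1)=0$, and $\Phi''$ is bounded away from zero on $(0,2]$. Hence
\begin{equation}\label{eq:Phi}
\min\{|r-1|,|r-1|^2\}\le C\,\Phi(r).
\end{equation}

\begin{proposition}[Isoperimetric inequality with remainders]\label{prop:remainder}
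If $E$ is normalized, then for every $i\in\{1,\dots,n\}$
\begin{equation}\label{eq:remainder}
\int_E\Phi(T_i'(x_i))\de x+\frac12\int_\Sigma\big(T_i(x_i)-\nu_i\big)^2\de\hh^{n-1}\le\delta.
\end{equation}
\end{proposition}

\begin{proof}
For $s\in\overline J$, let $h_s$ be the support function of the compact convex set $(\overline K)_s\subset\R^{n-1}$. On $\partial^*E$ consider the bounded Borel function
\[
g(x):=\max\big\{\langle y,\nu(x)\rangle:y\in\overline K,\ y_i=T(x_i)\big\}=T(x_i)\,\nu_i+h_{T(x_i)}(\hat\nu).
\]
Every $y\in\overline K$ satisfies $\langle y,\nu\rangle\le1-\frac12|y-\nu|^2\le1-\frac12(y_i-\nu_i)^2$ and $\langle y,-e_n\rangle\le-\lambda$. Using the first bound on $\Sigma$ and the second on $W_E$, we get
\begin{equation}\label{eq:upper}
\int_{\partial^*E}g\de\hh^{n-1}\le P_\lambda(E)-\frac12\int_\Sigma\big(T(x_i)-\nu_i\big)^2\de\hh^{n-1}.
\end{equation}

We now integrate the two terms of $g$ separately. Write $T(x_i)=\inf J+\int_{-\infty}^{x_i}T'\de t$. Since $\nu_i$ has integral zero, Fubini's theorem and \eqref{eq:flux} give
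\[
\int_{\partial^*E}T(x_i)\,\nu_i\de\hh^{n-1}=\int_\R T'v_E\de t=\int_ET'(x_i)\de x.
\]
For the second term we use \eqref{eq:slicing}, then \eqref{eq:wulff} with $d=n-1$ on each slice, and finally \eqref{eq:T}:
\begin{align*}
\int_{\partial^*E}h_{T(x_i)}(\hat\nu)\de\hh^{n-1}
&=\int_{\{v_E>0\}}\int_{\partial^*E_t}h_{T(t)}(\nu^{E_t})\de\hh^{n-2}\de t\\
&\ge(n-1)\int_{\{v_E>0\}}v_K(T)^{\frac1{n-1}}\,v_E^{\frac{n-2}{n-1}}\de t
=(n-1)\int_ET'(x_i)^{-\frac1{n-1}}\de x.
\end{align*}
Adding up, $\int_{\partial^*E}g\de\hh^{n-1}\ge n|K|+\int_E\Phi(T'(x_i))\de x$. Comparison with \eqref{eq:upper} concludes the proof.
\end{proof}

In particular $\delta\ge0$. By scaling and translating, we obtain the isoperimetric inequality for $P_\lambda$.

\begin{corollary}\label{cor:isop}
Every admissible set $F$ satisfies $P_\lambda(F)\ge\kappa|F|^q$.
\end{corollary}

\section{First quantitative isoperimetric inequality}\label{sec:first}

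Throughout this section $E$ is normalized. We set $a_i:=0$ for $i<n$ and $a_n:=\lambda$. The normalization and the symmetry of $K$ give
\begin{equation}\label{eq:anchor}
T_i(a_i)=a_i\qquad\text{for }i=1,\dots,n.
\end{equation}
We treat volume and free boundary together, by means of the finite measure
\[
\mu(A):=|E\cap A|+\hh^{n-1}(\Sigma\cap A).
\]

\subsection{Estimate on the normal}

\begin{lemma}[Cuts]\label{lem:cut}
There is $C_0=C_0(n,\lambda)>0$ such that, for every $i$ and a.e.\ $t>a_i$,
\[
\mu(\{x_i>t\})\le C_0\big(v_E(t)+\delta\big).
\]
\end{lemma}

\begin{proof}
Let $F:=E\cap\{x_i>t\}$ and $G:=E\cap\{x_i<t\}$. For a.e.\ $t>a_i$ these sets are admissible and
\[
P_\lambda(F)+P_\lambda(G)=P_\lambda(E)+2v_E(t)=\kappa|E|^q+\delta+2v_E(t).
\]
Applying Corollary \ref{cor:isop} to $G$, we find
\begin{equation}\label{eq:cut}
P_\lambda(F)\le2v_E(t)+\delta+\kappa\big((|F|+|G|)^q-|G|^q\big).
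\end{equation}
By concavity, $s\mapsto(|F|+s)^q-s^q$ is nonincreasing on $[0,\infty)$. If $i<n$, then $|G|\ge|F|$, so by Corollary \ref{cor:isop} the last term in \eqref{eq:cut} is at most
\[
(2^q-1)\,\kappa|F|^q\le(2^q-1)\,P_\lambda(F).
\]
If $i=n$, then $F$ stays away from the supporting hyperplane and $P_\lambda(F)=P(F)$. By \eqref{eq:classical}, the same term is at most
\[
\kappa|F|^q\le\big(|K|/\omega_n\big)^{\frac1n}P_\lambda(F).
\]
Both $2^q-1$ and $|K|/\omega_n$ are less than $1$. In either case the term can be absorbed, and $P_\lambda(F)\le C(v_E(t)+\delta)$. Finally, $|F|\le|K|^{1/n}|F|^q\le P_\lambda(F)/n$, so \eqref{eq:coercive} gives
\[
\mu(\{x_i>t\})\le|F|+\hh^{n-1}(\Sigma_F)\le C\,P_\lambda(F).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:normal}
With $R:=2\sqrt n$, we have
\begin{equation}\label{eq:normal}
|E\setminus B_R|+\int_\Sigma\min\{1,|\nu-x|^2\}\de\hh^{n-1}\le C\delta.
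\end{equation}
\end{proposition}

\begin{proof}
Let $u_i(t):=\min\{1,|T_i(t)-t|\}$. We claim that
\begin{equation}\label{eq:claim}
\int u_i(x_i)^2\de\mu\le C\delta\qquad\text{for }i=1,\dots,n.
\end{equation}
By \eqref{eq:anchor}, $u_i(a_i)=0$. It is enough to bound the finite quantity
\[
I:=\int_{\{x_i>a_i\}}u_i(x_i)^2\de\mu.
\]
Indeed, for $i=n$ this is the whole integral, while for $i<n$ the other half is handled by the reflection $x_i\mapsto-x_i$, which preserves $K$ and the normalization.

The function $M(t):=\mu(\{x_i>t\})$ is nonincreasing and right-continuous. Let
\[
b:=\inf\{t\ge a_i:M(t)\le2C_0\delta\}\in[a_i,+\infty].
\]
Then $\mu(\{x_i>b\})\le2C_0\delta$. Almost everywhere on $(a_i,b)$, Lemma \ref{lem:cut} gives $M\le C_0v_E+M/2$, that is, $M\le2C_0v_E$. On $\{x_i>b\}$ we use $u_i\le1$, and on $\{a_i<x_i\le b\}$ we write $u_i(x_i)^2=\int_{a_i}^{x_i}2u_iu_i'\de t$. Since $|u_i'|\le|T_i'-1|$ a.e., Fubini's theorem yields
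\[
I\le2C_0\delta+\int_{a_i}^b2u_i|u_i'|\,M\de t\le2C_0\delta+4C_0\int_{E\cap\{x_i>a_i\}}u_i(x_i)\,|T_i'(x_i)-1|\de x.
\]
For $u\in[0,1]$ and $r>0$ we have
\[
4C_0\,u\,|r-1|\le\tfrac12u^2+C\,\Phi(r).
\]
This follows from \eqref{eq:Phi}, using Young's inequality if $|r-1|\le1$ and $u\le1$ otherwise. Hence \eqref{eq:remainder} gives $I\le\frac12I+C\delta$, and \eqref{eq:claim} is proved.

If $|x|\ge R$, then $|x_i|\ge2$ for some $i$, and $u_i(x_i)=1$ because $|T_i|\le1$. So \eqref{eq:claim} bounds $|E\setminus B_R|$. On $\Sigma$ we have
\[
\min\{1,|\nu-x|^2\}\le\sum_{i=1}^n\min\{1,|\nu_i-x_i|\}^2\le2\sum_{i=1}^n\Big(\big(\nu_i-T_i(x_i)\big)^2+u_i(x_i)^2\Big).
\]
By \eqref{eq:remainder} and \eqref{eq:claim}, the integral of the right-hand side is at most $C\delta$.
\end{proof}

By \eqref{eq:coercive}, $\hh^{n-1}(\Sigma)\le C(1+\delta)$. Thus \eqref{eq:normal} and the Cauchy--Schwarz inequality imply
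\begin{equation}\label{eq:L1}
\int_\Sigma\min\{1,|\nu-x|\}\de\hh^{n-1}\le C\big(\sqrt\delta+\delta\big).
\end{equation}

\subsection{Proof of the first quantitative isoperimetric inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f(r):=\max\{0,R-1-|r-R|\}$, so that $f=0$ on $[0,1]$ and $f(r)=r-1$ on $[1,R]$. The vector field
\[
X(x):=f(|x|)\,(x-\lambda e_n)
\]
is Lipschitz, has compact support, and is tangent to $\{x_n=\lambda\}$. Its divergence
\[
\dive X=nf(|x|)+f'(|x|)\Big(|x|-\lambda\frac{x_n}{|x|}\Big)
\]
is bounded, vanishes in $B_1$, and is at least $1-|\lambda|$ a.e.\ in $B_R\setminus B_1$. Since $X$ vanishes on the unit sphere, for $x\in\Sigma$ we have
\[
|X(x)|=|X(x)-X(\nu(x))|\le C\min\{1,|\nu(x)-x|\}.
\]
The divergence theorem, \eqref{eq:normal} and \eqref{eq:L1} now give
\[
(1-|\lambda|)\,|E\setminus B_1|\le\int_E\dive X\de x+C|E\setminus B_R|=\int_\Sigma\langle X,\nu\rangle\de\hh^{n-1}+C|E\setminus B_R|\le C\big(\sqrt\delta+\delta\big).
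\]
As $|E|=|K|$ and $E\subset\{x_n>\lambda\}$, we have $|E\Delta K|=2|E\setminus K|=2|E\setminus B_1|$. Using the last estimate if $\delta\le1$, and $|E\Delta K|\le2|K|$ if $\delta>1$, we conclude that
\begin{equation}\label{eq:final}
|E\Delta K|\le C\sqrt\delta.
\end{equation}
Since $\alpha_\lambda(E)\le|E\Delta K|/|K|$ and $\delta=n|K|D_\lambda(E)$, the theorem follows.
\end{proof}

\begin{remark}
For $x\ne0$ and $|\nu|=1$ one has $\big|\nu-x/|x|\big|\le2\min\{1,|\nu-x|\}$. So \eqref{eq:normal} also gives
\[
\int_\Sigma\Big|\nu-\frac{x}{|x|}\Big|^2\de\hh^{n-1}\le C\delta.
\]
This is the strong form of the inequality, which Carazzato, Pascale and Pozzetta \cite[Theorem 1.1]{CPP25} derived from Theorem \ref{thm:main} by a Fuglede-type estimate and a selection principle.
\end{remark}

\section{Second quantitative isoperimetric inequality}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{thm:wet}]
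Let $E$ be normalized. Set $p(x):=x/\max\{1,|x|\}$ and
\[
Y(x):=e_n-p_n(x)\,p(x).
\]
This field is bounded and Lipschitz. On $\{x_n=\lambda\}$ it satisfies $Y_n=1-p_n^2\ge1-\lambda^2$. Moreover $\langle Y(z),z\rangle=0$ whenever $|z|=1$. Consequently $\langle Y,\nu^K\rangle=0$ on $\Sigma_K$, while on $\Sigma$
\[
|\langle Y(x),\nu\rangle|=|\langle Y(x)-Y(\nu),\nu\rangle|\le C\min\{1,|\nu-x|\}.
\]
We apply the divergence theorem on the admissible set $E\Delta K$. Its wetted region is $W_E\Delta W_K$, and its free boundary is contained in $\Sigma\cup\Sigma_K$. By \eqref{eq:L1} and \eqref{eq:final},
\begin{align*}
(1-\lambda^2)\,\hh^{n-1}(W_E\Delta W_K)&\le\int_{W_E\Delta W_K}Y_n\de\hh^{n-1}\\
&\le\int_\Sigma|\langle Y,\nu\rangle|\de\hh^{n-1}+\int_{E\Delta K}|\dive Y|\de x\le C\big(\sqrt\delta+\delta\big).
\end{align*}
Since $\beta_\lambda(E)\le\hh^{n-1}(W_E\Delta W_K)/\hh^{n-1}(W_K)$, the proof is complete.
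\end{proof}

\begin{remark}
The exponent $1/2$ cannot be increased. In the original coordinates, let $E_\varepsilon$ be the image of $B^\lambda(1,0)$ under the volume-preserving map $(x',x_n)\mapsto((1+\varepsilon)x',(1+\varepsilon)^{1-n}x_n)$. The deficit of $E_\varepsilon$ is a smooth nonnegative function of $\varepsilon$ that vanishes at $0$, so it is $O(\varepsilon^2)$. On the other hand, $\beta_\lambda(E_\varepsilon)\ge(1+\varepsilon)^{n-1}-1\ge\varepsilon$ for $\varepsilon>0$.
\end{remark}

\begin{thebibliography}{CPP25}

\bibitem[CPP25]{CPP25} D. Carazzato, G. Pascale, M. Pozzetta, \emph{Quantitative isoperimetric inequalities in capillarity problems and cones in strong and barycentric forms}, arXiv:2507.07686 (2025).

\bibitem[CL12]{CL12} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

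\bibitem[FMP10]{FMP10} A. Figalli, F. Maggi, A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.

\bibitem[Fin86]{Fin86} R. Finn, \emph{Equilibrium capillary surfaces}, Grundlehren Math. Wiss. 284, Springer, 1986.

\bibitem[Fug89]{Fug89} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem[FJ14]{FJ14} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.

\bibitem[FMP08]{FMP08} N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem[Hal92]{Hal92} R. R. Hall, \emph{A quantitative isoperimetric inequality in $n$-dimensional space}, J. Reine Angew. Math. 428 (1992), 161--176.

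\bibitem[HL26]{HL26} S. Hensel, T. Laux, \emph{The quantitative isoperimetric inequality: A calibration argument}, arXiv:2606.17172 (2026).

\bibitem[KS32]{KS32} H. Kneser, W. S\"uss, \emph{Die Volumina in linearen Scharen konvexer K\"orper}, Mat. Tidsskr. B (1932), 19--25.

\bibitem[Kno57]{Kno57} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. 4 (1957), 39--52.

\bibitem[KS24]{KS24} L. Kreutz, B. Schmidt, \emph{A note on the Winterbottom shape}, arXiv:2402.03281 (2024).

\bibitem[Mag08]{Mag08} F. Maggi, \emph{Some methods for studying stability in isoperimetric type problems}, Bull. Amer. Math. Soc. 45 (2008), 367--408.

\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Stud. Adv. Math. 135, Cambridge University Press, 2012.

\bibitem[MS86]{MS86} V. D. Milman, G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.

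\bibitem[PP24]{PP24} G. Pascale, M. Pozzetta, \emph{Quantitative isoperimetric inequalities for classical capillarity problems}, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 225; arXiv:2402.04675.

\end{thebibliography}

\end{document}
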